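\documentclass[11pt,twoside]{amsart}
\usepackage[all]{xy}
\usepackage{bbm}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\hA}{\widehat{\mathcal{A}}}
\newcommand{\hC}{\widehat{\mathcal{C}}}
\newcommand{\SH}{\mathsf{SH}}
\newcommand{\MGL}{\mathsf{MGL}}
\newcommand{\BPGL}{\mathsf{BPGL}}
\newcommand{\Spec}{\operatorname{Spec}}
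\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\smsh}{\wedge}

\begin{document}

\title{Motivic stable stems of arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $(2,\eta)$-complete motivic stable stems of every field of characteristic different from $2$ in terms of the real and complex motivic spheres. They are the homotopy groups of the fiber of an explicit map from a sum of real spheres modulo powers of $\rho$ to a sum of complex spheres. The field enters only through a list of degrees and exponents and one matrix, all read off from the Milnor-Witt $K$-theory of a standard pro-$2$ cover. The same formula computes the completed coefficients of every cellular spectrum defined over $\ZZ[1/2]$. These coefficients therefore depend only on the pro-$2$ Galois group of the field and its map to that of $\ZZ[1/2]$. For function fields of real varieties we obtain a closed formula.
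\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}
The homotopy groups of the motivic sphere spectrum $\one$ over a field $k$ mix stable homotopy theory with the arithmetic of $k$, and one would like to separate the two ingredients. Ormsby \cite{Orm} did this for the $2$-complete spectra $\BPGL\langle n\rangle$ over nondyadic $p$-adic fields, with the sphere as the eventual goal. Here we do it, at the prime $2$, for the sphere itself and for every field of characteristic different from $2$.

Over a general field, the groups are known in the three lowest Milnor-Witt stems \cite{MorelBook,RSO1,RSO2} and after inverting the Hopf map $\eta$ \cite{BHeta}. The completion at the characteristic is treated in \cite{BHchar}. Wilson-{\O}stv{\ae}r \cite{WO} studied finite fields, and Bachmann-{\O}stv{\ae}r \cite{BO} expressed the $2$-complete stems of $\ZZ[1/2]$ through those of $\RR$, $\CC$ and $\FF_3$. The closest earlier work is that of Bachmann-Burklund-Xu \cite{BBX}. If $k$ contains all $\ell$-power roots of unity, they identify its $(\ell,\eta)$-complete stems with a completed tensor product of the complex stems and $K^{MW}_*(k)$. They give a more elaborate answer, essentially in terms of $K^{MW}_*(k)$, for a larger class of fields, and they reconstruct the cellular category from the Galois group in small cohomological dimension. To our knowledge, no description was available at $\ell=2$ for general fields without $\sqrt{-1}$, for instance for function fields of varieties of large dimension over $\RR$, $\QQ$ or $\QQ_3$.

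We use the grading of \cite{Orm}, so $S^{m+n\alpha}=S^m\smsh\mathbb{G}_m^{\smsh n}$, and $\star$ stands for an arbitrary degree $m+n\alpha$. Let $A(k)$ be the cellular spectrum over $S=\Spec\ZZ[1/2]$ obtained by pushing forward the $(2,\eta)$-complete sphere of $k$ and cellularizing. Thus $\pi_\star A(k)$ is the ring of completed stems of $k$.

Let $\calO\subset\CC$ be the integral closure of $\ZZ[1/2]$ in the maximal Galois $2$-extension of $\QQ$ unramified outside $2$ and $\infty$. Call its Galois group $\Pi$, and put $\calO^+=\calO\cap\RR$. Fix an automorphism $\gamma$ of $\CC$ with $\gamma\sqrt2=-\sqrt2$. For a $\ZZ[1/2]$-algebra $B$ write
\[
B^+=B\otimes\calO^+,\qquad \widetilde B=B\otimes\calO,\qquad B[i]=B\otimes\ZZ[i].
\]
The mod $2$ Milnor $K$-theory $k^M_*(k^+)$ is a sum of cyclic modules $\FF_2[\rho]/(\rho^{j(x)})\cdot x$, where $\rho$ is the class of $-1$ and $x$ has degree $|x|$. We allow $j(x)=\infty$, in which case no quotient is taken. Let $\calB'$ and $\calB''$ be homogeneous bases of the image and the cokernel of $\gamma-1\colon k^M_*(k^+)\to k^M_*(\widetilde k)$. Our main result, Theorem \ref{thm:main}, is a fiber sequence
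\begin{multline*}
A(k)\longrightarrow\bigoplus_x\Sigma^{-|x|\alpha}A(\RR)/\rho^{j(x)}\\
\xrightarrow{\ \partial\ }\bigoplus_{b\in\calB'}\Sigma^{-|b|\alpha}A(\CC)\oplus\bigoplus_{b\in\calB''}\Sigma^{1-(|b|+1)\alpha}A(\CC)
\end{multline*}
with completed sums, together with a formula for $\partial$. The formula involves a few maps that are independent of $k$, and the matrix of $\gamma$ acting on the completion of $K^{MW}_*(\widetilde k)$. There is no hypothesis on roots of unity, orderings or cohomological dimension. The real and complex spheres have topological models \cite{GIKR,Pst,BHS}, and their stems have been computed in a range \cite{Isak,BI}.

The sequence may be smashed with any cellular spectrum over $S$ (Corollary \ref{cor:cell}). It shows that the stems of $k$ depend only on the pro-$2$ Galois group of $k$ and its map to $\Pi$ (Theorem \ref{thm:galois}). When $k$ contains a real closed field, $A(k)$ is itself a sum of shifts of the spectra $A(\RR)/\rho^j$ (Corollary \ref{cor:real}). All of these results are additive: we do not determine products in $\pi_\star A(k)$.

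In \S\ref{sec:arith} we recall a Mayer-Vietoris sequence for the \'etale cohomology of $B$, $B^+$ and $\widetilde B$, and we lift generators of $k^M_*$ to Milnor-Witt $K$-theory. In \S\ref{sec:real} these lifts are used to split $A(k^+)$ and $A(\widetilde k)$. Splittings built from symbols appear earlier in \cite{Kahn02,BBX}. The Mayer-Vietoris sequence fails for motivic spectra, and to repair it one must divide part of $\gamma-1$ by $\tau$. Such a quotient is ambiguous, because the complex stems contain $\tau$-torsion. In \S\ref{sec:div} we single out one quotient, using a variant of the Chow $t$-structure of Bachmann-Kong-Wang-Xu \cite{BKWX}. In \S\ref{sec:descent} we show that it is the correct one for every field. The remainder of this introduction lists the results we quote.

\subsection*{Milnor-Witt $K$-theory and motivic cohomology}
All rings are $\ZZ[1/2]$-algebras, and we do not distinguish rings from affine schemes. For $E\in\SH(S)$, let $E_\star(B)$ be the homotopy groups of the base change of $E$ to $B$. If $U$ is finite \'etale over $S$, the suspension spectrum $U_+$ is self-dual. The dual $e\colon\one\to S[i]_+$ of the projection induces the \emph{transfer} $\tr\colon E_\star(B[i])\to E_\star(B)$. It satisfies the projection formula, and $\res\circ\tr=1+\sigma$, where $\sigma$ is conjugation.

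\begin{thm}[\cite{MorelBook,MorelI,HoyTrace}]\label{thm:morel}
For a field $k$ we have $\one_{m+n\alpha}(k)=0$ when $m<0$, and
\[
\one_{-n\alpha}(k)=K^{MW}_n(k)=K^M_n(k)\times_{k^M_n(k)}I^n(k),
\]
where $I^n$ is the Witt ring $W$ for $n\le0$. The first projection kills $\eta$. The second sends $[b]$ to $\langle b\rangle-1$, turns $\eta$ into the inclusion $I^{n+1}\subset I^n$, and has kernel generated by $h=\langle1,-1\rangle$. Transfers on $K^{MW}_0=GW$ are given by trace forms.\qed
\end{thm}

We also write $\rho$ for $[-1]$. Let $H\in\SH(S)$ be Spitzweck's mod $2$ motivic cohomology spectrum, and put $H^{p,q}(B)=H_{(q-p)-q\alpha}(B)$. We call $q$ the \emph{weight}.

\begin{thm}[\cite{Voe,HoyHM,Sp1}]\label{thm:H}
There is an equivalence $H\simeq\MGL/(2,x_1,x_2,\ldots)$, where the $x_n$ are polynomial generators of the Lazard ring. In particular $H$ is cellular. If $B$ is a field or is smooth over $S$, then $H^{*,q}(B)$ is the Zariski hypercohomology of the truncation in degrees $\le q$ of $R\varepsilon_*\FF_2$, where $\varepsilon$ maps the \'etale site to the Zariski site. For a field, $k^M_*(k)=H^*_\et(k;\FF_2)$ and $H_\star(k)=k^M_*(k)[\tau]$ with $|\tau|=1-\alpha$.\qed
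\end{thm}

\subsection*{Completion and the complex sphere}
Connectivity below refers to the homotopy $t$-structure, in which all the spheres $S^{n\alpha}$ are connective.

\begin{thm}[{\cite[Theorem 2.3]{BO}}]\label{thm:comp}
If $B$ has finite Krull dimension and $E\in\SH(B)$ is connective, then $E^\wedge_{2,\eta}$ is the $H$-nilpotent completion of $E$. Hence it is the Bousfield localization of $E$ at $H$.\qed
\end{thm}

\begin{thm}[\cite{HKO,Isak}]\label{thm:C}
The ring $\pi_{*\alpha}A(\CC)$ is $\Lambda=\ZZ_2[\eta]/(2\eta)$. The Hurewicz map $\pi_{1-\alpha}A(\CC)\to\ZZ_2(1)$ is an isomorphism.\qed
\end{thm}

Fix a generator $\tau\in\pi_{1-\alpha}A(\CC)$. Then $\sigma\tau=-\tau$ and $\gamma\tau=\lambda\tau$, where $\lambda\in\ZZ_2^\times$ is the value of the cyclotomic character at $\gamma$. Note also that $\rho=0$ in $\pi_\star A(\CC)$.

\section{Arithmetic input from $\ZZ[1/2]$}
\label{sec:arith}
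\'Etale cohomology has coefficients in $\FF_2$ unless we say otherwise. Let $\calU$ be the class of finite \'etale $S$-schemes that become trivial over $\calO$. For $U\in\calU$, the ring $\widetilde U$ is a finite product of copies of $\calO$, and $U^+$ is a finite product of copies of $\calO^+$ and $\calO$.

The first two statements restate the description of the $2$-adic \'etale homotopy type of $S$ as $\RR P^\infty\vee S^1$, due to Dwyer-Friedlander \cite{DF}. For the cohomology of number rings see \cite[II.2]{Milne}.

\begin{lemma}\label{lem:O}
We have $H^*_\et(\calO)=\FF_2$ and $H^*_\et(\calO^+)=H^*_\et(\RR)=\FF_2[\rho]$.
\end{lemma}
\begin{proof}
By maximality, $\calO$ has no connected double cover. The $2$-primary part of $\Pic(U)$ dies in $\calO$ by the principal ideal theorem, so $\Pic(\calO)/2=0$. Brauer classes of $U$ are detected above $2$ and $\infty$, so those of $2$-power order die after adjoining $\mu_{2^\infty}\subset\calO$. Thus $H^1_\et(\calO)=H^2_\et(\calO)=0$. The higher groups vanish because a totally imaginary $U$ has $2$-cohomological dimension at most $2$. Finally, $\calO=\calO^+[i]$ is a Galois double cover of $\calO^+$.
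\end{proof}

For any additive invariant of rings, let $d=(\gamma-1)\circ\res$ denote the natural map from its value on $B^+$ to its value on $\widetilde B$.

\begin{prop}\label{prop:MV}
For every $B$ there is a fiber sequence
\[
R\Gamma_\et(B)\to R\Gamma_\et(B^+)\xrightarrow{d}R\Gamma_\et(\widetilde B).
\]
\end{prop}
\begin{proof}
First take $B=\ZZ[1/2]$. Its cohomology has a basis consisting of the powers of $\rho$ and the class $(2)\in H^1_\et$. By Lemma \ref{lem:O}, the cohomology of the fiber of $d$ is an extension of $\FF_2[\rho]$ by one class in degree $1$, the boundary of $1\in H^0_\et(\calO)$. The class $(2)$ maps to this boundary, since $\sqrt2\in\calO^+$ and $\gamma\sqrt2=-\sqrt2$. This settles the first case.

It says that a certain three-term complex of sheaves on $S$ has zero hypercohomology. Its cohomology sheaves come from discrete $\FF_2[\Pi]$-modules, and a nonzero such module has nonzero invariants because $\Pi$ is a pro-$2$ group. So there is no lowest nonzero cohomology sheaf, and the complex is exact. Now pull it back to $B$.
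\end{proof}

\begin{lemma}\label{lem:trunc}
Let $B$ be a filtered colimit of finite products of fields, or of rings in $\calU$. Then $H^{p,q}(B)=H^p_\et(B)$ for $p\le q$, and $H^{p,q}(B)=0$ for $p>q$. Each $U\in\calU$ has a Picard group of odd order.
\end{lemma}
\begin{proof}
By continuity and Theorem \ref{thm:H} we may assume that $B=U\in\calU$. As $U$ has dimension one, it remains to show that $H^{q+1,q}(U)=0$ for $q\ge1$. This group embeds in $H^{q+1}_\et(U)$. By Proposition \ref{prop:MV} and Lemma \ref{lem:O}, the latter embeds in $H^{q+1}_\et(U^+)=H^{q+1}_\et(U\otimes\RR)$. The composite factors through $H^{q+1,q}(U\otimes\RR)=0$. For the last claim, $\Pic(U)$ is finite and $\Pic(U)/2\subset H^{2,1}(U)$.
\end{proof}

We turn to multiplication by $\rho$. The next lemma is a known fact about graded modules \cite{Webb}.

\begin{lemma}\label{lem:cyclic}
A nonnegatively graded $\FF_2[\rho]$-module $M$ is a direct sum of homogeneous cyclic modules.
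\end{lemma}
\begin{proof}
Let $M_j$ be the image of $\ker\rho^j$ in $M/\rho M$. Choose a homogeneous basis of $M/\rho M$ containing a basis of each $M_j$. For a basis element $x$, let $j(x)\le\infty$ be the least $j$ with $x\in M_j$. Lift $x$ to $M$, inside $\ker\rho^{j(x)}$ if $j(x)$ is finite. The lifts generate $M$. Suppose that $\sum\rho^{n_x}x=0$ is a nonempty homogeneous relation with all $n_x<j(x)$, and let $n=\min n_x$. Then $\sum\rho^{n_x-n}x$ is killed by $\rho^n$. So the sum of those $x$ with $n_x=n$ lies in $M_n$, which contradicts $j(x)>n$.
\end{proof}

The following lifting property is closely related to results of Arason-Elman \cite{AE}.

\begin{lemma}\label{lem:lift}
Let $B$ be an $\calO^+$-algebra that is ind-\'etale over a field, and let $1\le j<\infty$. Every $\bar x\in k^M_n(B)$ with $\rho^j\bar x=0$ has a lift $x\in K^{MW}_n(B)$ such that $\rho^{j-1}x$ is a transfer from $B[i]$.
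\end{lemma}
\begin{proof}
If $-1$ is a square, the transfer is onto. This covers characteristic $p>0$: the element $p$ has infinite order in $\ZZ_2^\times/\{\pm1\}$, so the real cyclotomic subring of $\calO^+$ acquires $\sqrt{-1}$ modulo $p$. In characteristic $0$ it suffices, by continuity, to prove the conclusion for an arbitrary field $L$ in which $-1$ is not a square.

If $\rho^j\ne0$, its annihilator in $k^M_*(L)$ is generated in degree $1$ \cite[Theorem 3.3]{OVV}. So in any case $\bar x$ is a sum of symbols killed by $\rho^j$, and we may assume that $\bar x=\{b_1,\ldots,b_n\}$. Take $x=[b_1]\cdots[b_n]$.

The image of the transfer is an ideal containing $\tr(1)=h$, so we may work modulo $h$. There $\rho^{j-1}x$ is, up to sign, an $(n+j-1)$-fold Pfister form $\varphi$, and $n+j-1\ge1$ because $\rho\ne0$. We may assume that $\varphi$ is anisotropic. The $(n+j)$-fold Pfister form $2\varphi$ lies in $I^{n+j+1}$, so it is hyperbolic by the Arason-Pfister theorem. Hence $\varphi$ represents $-1$, and its pure part represents $-w$ for some $w=1+u^2\ne0$. By the pure subform theorem \cite[X.1]{Lam}, $\varphi$ is the product of $\langle1,-w\rangle$ and a Pfister form. It remains to show that $[w]$ is a transfer.

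The trace form $\tr\langle u+i\rangle$ is binary with determinant $-w$. So a suitable multiple $z$ of $u+i$ by an element of $L^\times$ has $\tr\langle z\rangle=\langle1,-w\rangle$. Then $\eta\tr[z]=-\eta[w]$ in $W(L)$. Since $\eta$ is injective modulo $h$, we get $\tr[z]\equiv-[w]$ modulo $h$.
\end{proof}

\section{Modules over the real sphere}
\label{sec:real}
Let $\calA\subset\SH(S)$ be the localizing subcategory generated by the spectra $\Sigma^\star U_+$ with $U\in\calU$, and let $\calC\subset\calA$ be the cellular subcategory. The generators are compact and dualizable. Hence the right adjoints of both inclusions preserve colimits and satisfy the projection formula. Write $\Gamma\colon\calA\to\calC$ for the second of these adjoints.

Given $f\colon\Spec B\to S$, let $\one_B$ be the commutative algebra in $\calA$ obtained from $f_*\one$ by applying the first adjoint. For $E\in\calA$ and $U\in\calU$ we have
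\[
(E\smsh\one_B)_\star(U)=E_\star(U\otimes B).
\]
Thus $\one_U=U_+$, the algebras $\one_{\calO^+}$ and $\one_\calO$ are filtered colimits of such objects, and
\[
\one_{B^+}=\one_B\smsh\one_{\calO^+},\qquad\one_{\widetilde B}=\one_B\smsh\one_\calO.
\]

Let $\hA$ and $\hC$ be the Bousfield localizations at $H$. We work in these symmetric monoidal categories from now on, so sums and smash products are localized. The notation $E_\star(B)$ keeps its unlocalized meaning. The functors $f_*$ and $\Gamma$ preserve $H$-local objects by adjunction, and $H$-equivalences by the projection formula. In particular $\Gamma$ induces a colimit-preserving lax symmetric monoidal functor $\hA\to\hC$. Put
\[
E(B)=\Gamma(E\smsh\one_B)\in\hC,\qquad A(B)=\one(B).
\]
Then $H_\star(E(B))=(H\smsh E)_\star(B)$, and $\pi_\star E(B)$ is the homotopy of the $H$-localization of $f^*E$. For connective $E$ and finite-dimensional $B$, the localization is $(2,\eta)$-completion by Theorem \ref{thm:comp}. So $A(k)$ is the object defined in \S\ref{sec:intro}.

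Call a $\one_\calO$-module \emph{free} if it is a sum of modules $\Sigma^{-n\alpha}\one_\calO$.

\begin{lemma}\label{lem:basic}\hfill
\begin{enumerate}
\item A map of $\one_\calO$-modules is an equivalence if it induces an isomorphism on $H_\star\Gamma$. A map of $\one_{\calO^+}$-modules is an equivalence if both it and its base change to $\one_\calO$ do so.
\item The maps $\one_{\calO^+}\to\one_\RR$ and $\one_\calO\to\one_\CC$ are equivalences.
\item If $M$ is free, then $\pi_{m+*\alpha}\Gamma M=0$ for $m<0$, and $\pi_{*\alpha}\Gamma M$ is the $(2,\eta)$-adic completion of the free $\Lambda$-module on a basis of $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from the description of $U^+$ and $\widetilde U$ at the start of \S\ref{sec:arith}. Part (2) then follows from Lemmas \ref{lem:O} and \ref{lem:trunc}. In (3), $\Gamma M$ is the $(2,\eta)$-completion of an ordinary sum of spectra $\Sigma^{-n\alpha}A(\CC)$. Completion preserves the vanishing for $m<0$. On the lowest homotopy module it is ordinary adic completion, because the $2$-power and $\eta$-power torsion of $\Lambda$ is bounded.
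\end{proof}

We use (2) to identify $E(\calO^+)$ with $E(\RR)$ and $E(\calO)$ with $E(\CC)$.

\begin{defn}
Put $F_\infty=\one$. For $1\le j<\infty$, let $F_j\in\calA$ be the pushout of
\[
\one\xleftarrow{\ \rho^{j-1}\ }S^{-(j-1)\alpha}\xrightarrow{\ e\ }\Sigma^{-(j-1)\alpha}S[i]_+.
\]
It carries a class $x$ of degree $0$ over $S$ and a class $y$ of degree $-(j-1)\alpha$ over $S[i]$, with $\tr y=\rho^{j-1}x$. Any two classes in a spectrum $E$ that satisfy this relation come from a map $F_j\to E$. For $j=\infty$ there is only the class $x=1$.
\end{defn}

For $j=1$, part (2) below is the equivalence $A(\RR)/\rho\simeq A(\CC)$ of Behrens-Shah \cite{BS}.

\begin{lemma}\label{lem:F}\hfill
\begin{enumerate}
\item The module $F_j\smsh\one_\calO$ is free on $x$ and $y$, or on $x$ alone if $j=\infty$.
\item The module $H_\star(F_j(\RR))$ is $\FF_2[\tau,\rho]/(\rho^j)$, generated by $x$. The class $x$ extends to an $A(\RR)$-linear map $A(\RR)/\rho^j\to F_j(\RR)$, and every such extension is an equivalence.
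\end{enumerate}
\end{lemma}
\begin{proof}
Assume $j<\infty$. Over $\calO$, the spectrum $S[i]_+$ is a sum of two spheres and $e$ is the diagonal. So $F_j\smsh\one_\calO$ has generators $x,y,\sigma y$ and the one relation $y+\sigma y=\rho^{j-1}x$. This gives (1).

The pushout presents $H_\star(F_j(\RR))$ as the cokernel of the injection
\[
\FF_2[\tau,\rho]\to\FF_2[\tau,\rho]\oplus\FF_2[\tau],\qquad z\mapsto(\rho^{j-1}z,\ z\bmod\rho).
\]
This cokernel is as stated. In $\pi_\star F_j(\RR)$ we have $\rho^jx=\tr(\rho y)=0$, so an extension exists. Any extension is an isomorphism on $H_\star$.
\end{proof}

\begin{defn}\label{defn:adapted}
Let $B$ be an $\calO^+$-algebra that is ind-\'etale over a field. An \emph{adapted system} for $B$ consists of a set $X$ of elements $x\in\pi_{-|x|\alpha}A(B)$, exponents $1\le j(x)\le\infty$, and, for $j(x)<\infty$, elements $y_x\in\pi_{-(|x|+j(x)-1)\alpha}A(B[i])$, such that
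\[
\tr y_x=\rho^{j(x)-1}x\quad\text{and}\quad k^M_*(B)=\bigoplus_{x\in X}\FF_2[\rho]/(\rho^{j(x)})\cdot\bar x.
\]
Here $\bar x$ is the Hurewicz image of $x$.
\end{defn}

Adapted systems exist by Lemmas \ref{lem:cyclic} and \ref{lem:lift}.

\begin{thm}\label{thm:split}
An adapted system for $B$ yields an equivalence of $\one_{\calO^+}$-modules
\[
\bigoplus_{x\in X}\Sigma^{-|x|\alpha}F_{j(x)}\smsh\one_{\calO^+}\xrightarrow{\ \simeq\ }\one_B.
\]
In particular $\one_{B[i]}$ is free on the elements $x$ and $y_x$.
\end{thm}
\begin{proof}
The pairs $(x,y_x)$ define the map. It is an isomorphism on $H_\star\Gamma$ by Lemma \ref{lem:F}(2), since $H_\star(B)=k^M_*(B)[\tau]$. For its base change, consider the exact sequence of the double cover $B[i]$:
\[
0\to k^M_*(B)/\rho\xrightarrow{\res}k^M_*(B[i])\xrightarrow{\tr}\ker\big(\rho\mid k^M_*(B)\big)\to0.
\]
The $\bar x$ form a basis on the left. The elements $\tr\bar y_x=\rho^{j(x)-1}\bar x$ form a basis on the right. So the $\bar x$ and $\bar y_x$ form a basis of $k^M_*(B[i])$. Now apply Lemmas \ref{lem:F}(1) and \ref{lem:basic}(1).
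\end{proof}

A real closed field contains a copy of $\calO^+$. Theorem \ref{thm:split} and Lemma \ref{lem:F}(2) therefore give the following.

\begin{cor}\label{cor:real}
Let $k$ contain a real closed field, and write $k^M_*(k)=\bigoplus_x\FF_2[\rho]/(\rho^{j(x)})\cdot\bar x$. Then there is an equivalence of $A(\RR)$-modules
\[
A(k)\simeq\bigoplus_x\Sigma^{-|x|\alpha}A(\RR)/\rho^{j(x)}.
\]
In particular, $\pi_\star A(\RR)\to\pi_\star A(k)$ has kernel $(\rho^{j})$ if $k$ has level $2^{j-1}$.\qed
\end{cor}

\section{Division by $\tau$}
\label{sec:div}
We begin in the unlocalized category $\calA$. Let $\calA_{\ge0}$ be generated under colimits and extensions by the objects $\Sigma^{n(1+\alpha)}U_+$, for $n\in\ZZ$ and $U\in\calU$. It is the connective part of a $t$-structure, modeled on that of \cite{BKWX}, with
\[
\calA_{\le0}=\{E\mid E_{m+n\alpha}(U)=0\text{ for all }m>n\text{ and }U\in\calU\}.
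\]
Truncate the $2$-local sphere to get a fiber sequence
\[
J\to\one_{(2)}\to T,\qquad J\in\calA_{\ge1},\quad T\in\calA_{\le0}.
\]
Since $\calA_{\ge0}$ is closed under smash products, $T$ is a commutative algebra \cite[1.4.4.11, 2.2.1.10]{HA}.

\begin{lemma}\label{lem:HT}
For connected $U\in\calU$, the group $(H\smsh T)_\star(U)$ is $\FF_2$, generated by the unit. The same holds for $\calO^+$ and $\calO$.
\end{lemma}
\begin{proof}
The slice spectral sequence of $\MGL_{(2)}$ converges over $U$, and so $(\MGL_{(2)})_{m+n\alpha}(U)=0$ for $m<n$. For $m=n$ one gets the $2$-localization of $L_n\oplus(L_{n+1}\otimes\Pic U)$, where $L_*$ is the Lazard ring; see \cite[\S6]{Sp2}. By Lemma \ref{lem:trunc} the second summand vanishes.

Consider the objects $E\in\calA$ with $(\MGL_{(2)}\smsh E)_{m+n\alpha}(U)=0$ for all $m\le n$ and all $U\in\calU$. They are closed under colimits and extensions. They include the generators of $\calA_{\ge1}$, because the $U_+$ are self-dual and $\calU$ is closed under products. So they include $J$, which is $2$-local.

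On the other hand, Schubert cells exhibit $\MGL$ as a filtered colimit of finite extensions of spheres $S^{n(1+\alpha)}$. Hence $\MGL\smsh T\in\calA_{\le0}$. Together these facts give $(\MGL\smsh T)_\star(U)=L_*\otimes\ZZ_{(2)}$. Now kill the regular sequence $2,x_1,x_2,\ldots$ and use Theorem \ref{thm:H}. The last claim follows by passing to colimits.
\end{proof}

We return to $\hA$. Put $C\tau=\Gamma T$, a commutative algebra in $\hC$. For an object $M$ or a map $f$ of $\hA$, write $\overline M=\Gamma(T\smsh M)$ and $\overline f=\Gamma(T\smsh f)$. These are a $C\tau$-module and a $C\tau$-linear map, and there is a natural \emph{reduction} $\Gamma M\to\overline M$. Part (2) of the next lemma explains the name $C\tau$.

\begin{lemma}\label{lem:Ctau}\hfill
\begin{enumerate}
\item The maps $C\tau\to T(\calO^+)\to T(\calO)$ are equivalences. The $C\tau$-module $\overline{F_j\smsh\one_{\calO^+}}$ is free of rank one on $x$.
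\item The map $J\smsh\one_\calO\to\one_\calO$ is equivalent, as a map of $\one_\calO$-modules, to $\tau\colon\Sigma^{1-\alpha}\one_\calO\to\one_\calO$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim of (1) is Lemma \ref{lem:HT}. It shows that $e$ induces an equivalence $T(\calO^+)\to(T\smsh S[i]_+)(\calO^+)=T(\calO)$. The second claim follows by taking the pushout that defines $F_j$.

For (2), recall that $T_{m+n\alpha}(\calO)=0$ for $m>n$. Taking cofibers of $2^a$ and $\eta^b$ and passing to the limit shows that the $(2,\eta)$-completion of $T$ over $\calO$ has no homotopy in degrees with $m>n+1$. This includes the degree $1-\alpha$. By Theorem \ref{thm:comp}, the map $A(\calO)\to T(\calO)$ factors through that completion, so it kills $\tau$. The resulting module map $A(\calO)/\tau\to T(\calO)$ is an isomorphism on $H_\star$ by Lemma \ref{lem:HT}. Apply Lemma \ref{lem:basic}(1).
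\end{proof}

Let $N$ be a free $\one_\calO$-module. Lemma \ref{lem:Ctau}(2) identifies $J\smsh N$ with $\Sigma^{1-\alpha}N$, naturally in linear maps, and gives a fiber sequence
\begin{equation}\label{eqn:tau}
\Sigma^{1-\alpha}\Gamma N\xrightarrow{\ \tau\ }\Gamma N\to\overline N.
\end{equation}
Given a basis of $N$, let $\psi\colon N\to N$ act by $\gamma$ on each summand. Since $\gamma\tau=\lambda\tau$ and $\tau$ is injective on $\pi_0A(\CC)$, the map $J\smsh\psi$ corresponds to $\lambda\psi$.

\begin{defn}\label{defn:div}
Let $f\colon M\to N$ be a map in $\hA$ with $N$ free. A $C\tau$-linear nullhomotopy of $\overline f$ determines, by \eqref{eqn:tau}, a lift $\Gamma M\to\Sigma^{1-\alpha}\Gamma N$ of $\Gamma f$. We call such a lift a \emph{quotient} of $f$ and denote it by $f/\tau$.
\end{defn}

A sum of quotients is a quotient of the sum. If $g\colon M_0\to M$ and $g'\colon N\to N_1$ are maps in $\hA$ with $N_1$ free, then $\Gamma(J\smsh g')\circ(f/\tau)\circ\Gamma g$ is a quotient of $g'fg$. The linearity requirement makes quotients unique in the cases we need.

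\begin{prop}\label{prop:unique}
Let $M$ be a sum of objects $\Sigma^{-n\alpha}F_j\smsh\one_{\calO^+}$, and let $N$ be free. Any two quotients of a map $f\colon M\to N$ in $\hA$ are homotopic.
\end{prop}
\begin{proof}
We may assume that $M=F_j\smsh\one_{\calO^+}$. Two linear nullhomotopies differ by a $C\tau$-linear map $\delta\colon\overline M\to\Sigma^{-1}\overline N$. The two quotients then differ by the composite
\[
\Gamma M\to\overline M\xrightarrow{\ \delta\ }\Sigma^{-1}\overline N\to\Sigma^{1-\alpha}\Gamma N,
\]
whose last map is the boundary in \eqref{eqn:tau}.

Let $c\colon M\to F_j\smsh\one_\calO\to\one_\calO$ be restriction followed by the $x$-coordinate. By Lemma \ref{lem:Ctau}(1), $\overline c$ is an equivalence. So the composite above factors through
\[
A(\calO)\to T(\calO)\xrightarrow{\ \delta\,\overline c^{\,-1}\ }\Sigma^{-1}\overline N\to\Sigma^{1-\alpha}\Gamma N.
\]
The middle map is $T(\calO)$-linear because $C\tau\simeq T(\calO)$. Hence all three maps are $A(\calO)$-linear. Their composite is thus given by an element of $\pi_{-1+\alpha}\Gamma N$, and this group vanishes by Lemma \ref{lem:basic}(3).
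\end{proof}

We now define the maps, independent of the field, that occur in the main theorem. The automorphism $\psi$ of $A(\CC)$ is the one induced by $\gamma$. The map $\overline{\psi-1}$ kills the generator of the free $C\tau$-module $T(\calO)$, so there is a quotient
\[
\theta=(\psi-1)/\tau\colon A(\CC)\to\Sigma^{1-\alpha}A(\CC).
\]
It is unique by Proposition \ref{prop:unique}, as $\one_\calO=F_1\smsh\one_{\calO^+}$. For $j<\infty$ let
\[
p_j\colon A(\RR)/\rho^j\to\Sigma^{1-j\alpha}A(\RR)\to\Sigma^{1-j\alpha}A(\CC)
\]
be the projection to the top cell followed by base change. Finally, write $c$ and $t$ for the $x$-coordinate and the $y$-coordinate of the restriction $F_j\smsh\one_{\calO^+}\to F_j\smsh\one_\calO$.

\begin{lemma}\label{lem:t}
For $j<\infty$, the equivalence $A(\RR)/\rho^j\simeq F_j(\RR)$ of Lemma \ref{lem:F}(2) can be chosen so that $p_j$ is the quotient $t/\tau$.
\end{lemma}
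\begin{proof}
The map $t$ is $\one_{\calO^+}$-linear and kills $x$. By Lemma \ref{lem:Ctau}(1), $\overline t$ has a $T(\calO^+)$-linear nullhomotopy. This gives an $A(\RR)$-linear quotient $t/\tau\colon F_j(\RR)\to\Sigma^{1-j\alpha}A(\CC)$. Choose any equivalence $\epsilon$ as in Lemma \ref{lem:F}(2). The map $(t/\tau)\epsilon$ vanishes on the bottom cell by connectivity, so it equals $up_j$ for some $u\in\pi_0A(\CC)=\ZZ_2$.

Consider $z=\tr(\tau y)\in\pi_{1-j\alpha}F_j(\RR)$. Its restriction is
\[
\tau y+\sigma(\tau y)=\tau y-\tau(\rho^{j-1}x-y)=2\tau y-\tau\rho^{j-1}x.
\]
So $(t/\tau)(z)=2$, that is, $u\cdot p_j(\epsilon^{-1}z)=2$. Now $p_j(\epsilon^{-1}z)$ is the base change of an element of $\pi_0A(\RR)$ killed by $\rho^j$. Such an element has zero Hurewicz image in $H_0(\RR)$, so $p_j(\epsilon^{-1}z)$ is even. Thus $u$ is odd.

For $m\in\ZZ_2$, add to $\epsilon$ the projection to the top cell followed by $mz$. The result is still an equivalence by Lemma \ref{lem:F}(2), and $u$ is replaced by $u+2m$. Take $m=(1-u)/2$.
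\end{proof}

Fix such equivalences once and for all. The coordinate $c$ then gives $A(\RR)$-linear maps
\[
c_j\colon A(\RR)/\rho^j\to A(\CC),\qquad1\le j\le\infty,
\]
each extending base change from $\RR$ to $\CC$.

\section{$\pi_\star A(k)$ via descent}
\label{sec:descent}
The map $d\colon\one_{\calO^+}\to\one_\calO$ is a difference of two algebra maps, so it factors canonically through the cofiber of the unit. Define $Q\in\calA$ by the cofiber sequence
\[
\one_{\calO^+}/\one\to\one_\calO\to Q.
\]
Thus $Q(B)$ measures the failure of the analogue of Proposition \ref{prop:MV} for $A$.

\begin{lemma}\label{lem:HQ}
Let $B$ be a field or a member of $\calU$. In weight $q$, the group $(H\smsh Q)_\star(B)$ is concentrated in degree $-q\alpha$, where it is
\[
\coker\big(d\colon H^q_\et(B^+)\to H^q_\et(\widetilde B)\big).
\]
The map from $H_{-q\alpha}(\widetilde B)$ is the evident surjection.
\end{lemma}
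\begin{proof}
By Lemma \ref{lem:trunc}, we must truncate the three terms of Proposition \ref{prop:MV} in degrees $\le q$ and take the total cofiber. This cuts off the long exact sequence after $H^q_\et(\widetilde B)$, and exactness fails only at that last term.
\end{proof}

The following statement is the key to the main theorem. It is proved over $\ZZ[1/2]$, where cohomology is small, and can then be applied to any field.

\begin{thm}\label{thm:Q}
The map $Q\to T\smsh Q$ is an equivalence in $\hA$.
\end{thm}
\begin{proof}
We show that $(H\smsh J\smsh Q)_\star(U)=0$ for all $U\in\calU$. Let $B$ be one of $U$, $U^+$ and $\widetilde U$. By Lemmas \ref{lem:trunc} and \ref{lem:HT}, the map $H_\star(B)\to(H\smsh T)_\star(B)$ is the projection onto weight $0$. So $(H\smsh J)_\star(B)$ vanishes in weights $q\le0$, and maps isomorphically to $H_\star(B)$ in weights $q\ge1$.

Pass to total cofibers. The group $(H\smsh J\smsh Q)_\star(U)$ vanishes in weights $q\le0$, and agrees with $(H\smsh Q)_\star(U)$ in weights $q\ge1$. By Lemma \ref{lem:HQ}, the latter is a quotient of $H^q_\et(\widetilde U)$, which is zero by Lemma \ref{lem:O}.
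\end{proof}

Now fix a field $k$ of characteristic different from $2$, and an adapted system for $k^+$. Let $\calB$ be the set of all the elements $x$ and $y_x$, and put
\[
P=\bigoplus_{x\in X}\Sigma^{-|x|\alpha}A(\RR)/\rho^{j(x)},\qquad V=\bigoplus_{b\in\calB}\Sigma^{-|b|\alpha}A(\CC).
\]
Let $c\colon P\to V$ send the summand of $x$ to the summand of $x$ by $c_{j(x)}$. Let $p\colon P\to\Sigma^{1-\alpha}V$ send it to the summand of $y_x$ by $p_{j(x)}$, or to zero if $j(x)=\infty$. Let $\psi$ and $\theta$ act on $V$ summand by summand.

By Theorem \ref{thm:split} and Lemma \ref{lem:basic}(3), $\calB$ is a topological $\Lambda$-basis of $\pi_{*\alpha}A(\widetilde k)$, the completed Milnor-Witt $K$-theory of $\widetilde k$. Let $G$ be the matrix of $\gamma$ in this basis, regarded as an $A(\CC)$-linear automorphism of $V$.

Modulo $(2,\eta)$, the elements $(G-1)x$ with $x\in X$ span the image of $d\colon k^M_*(k^+)\to k^M_*(\widetilde k)$, since $d$ kills multiples of $\rho$. Choose a set $\calB'$ of these elements that reduces to a basis of the image. Choose a subset $\calB''\subset\calB$ that reduces to a basis of the cokernel. By Lemma \ref{lem:basic}(1), $\calB'\cup\calB''$ is another basis of $V$. Write $V=V'\oplus V''$ for the resulting decomposition, with projections $\pr'$ and $\pr''$. All of this can be constructed from the numbers $|x|$, $j(x)$ and the matrix $G$.

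\begin{thm}\label{thm:main}
For every field $k$ of characteristic different from $2$, there is a fiber sequence
\[
A(k)\to P\xrightarrow{\ \partial\ }V'\oplus\Sigma^{1-\alpha}V''
\]
in $\hC$, in which $\partial$ has components
\[
\partial'=\pr'\,(G\psi-1)(c+\tau p),\qquad\partial''=\pr''\big(G\theta c+(\lambda G\psi-1)p\big).
\]
\end{thm}
\begin{proof}
We first identify the map $d\colon\one_{k^+}\to\one_{\widetilde k}$ in $\hA$. Theorem \ref{thm:split} gives $\Gamma\one_{k^+}=P$ and $\Gamma\one_{\widetilde k}=V$, and identifies restriction with $c+t$. The automorphisms $\gamma$ and $\psi$ of $\one_{\widetilde k}$ are both semilinear over $\gamma$. So $\gamma\psi^{-1}$ is $\one_\calO$-linear, and its matrix is $G$. Therefore
\begin{equation}\label{eqn:d}
d=(G\psi-1)(c+t)=(G-1)c+G(\psi-1)c+(G\psi-1)t.
\end{equation}
Write $\one_{\widetilde k}=N'\oplus N''$, with $N'$ free on $\calB'$ and $N''$ free on $\calB''$. Write $d=(d',d'')$ accordingly.

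Next we identify the error term. Let $g\colon\one_{\widetilde k}\to Q\smsh\one_k$ be the canonical map. By the definition of $Q$, the composite $gd$ has a preferred nullhomotopy in $\hA$, and it gives a fiber sequence
\begin{equation}\label{eqn:first}
A(k)\to P\to\operatorname{fib}(\Gamma g).
\end{equation}
Reduction gives a commutative diagram
\[
\xymatrix@C=3em{
P\ar[r]^-{\Gamma d}\ar[d]&V'\oplus V''\ar[r]^-{\Gamma g}\ar[d]&Q(k)\ar[d]^{\simeq}\\
\overline{\one_{k^+}}\ar[r]^-{\overline d}&\overline{N'}\oplus\overline{N''}\ar[r]^-{\overline g}&\overline{Q\smsh\one_k},
}
\]
compatible with the nullhomotopies of the two rows. The right vertical map is an equivalence by Theorem \ref{thm:Q}. The bottom row and its nullhomotopy are $C\tau$-linear.

The $C\tau$-modules $\overline{N'}$ and $\overline{N''}$ are free on $\calB'$ and $\calB''$. The elements of $\calB'$ have the form $d(x)$, so $\overline g$ is linearly null on $\overline{N'}$. On $\overline{N''}$ it is an isomorphism on $H_\star$, by Lemmas \ref{lem:HT} and \ref{lem:HQ} and the choice of $\calB''$. Thus $\overline g$ is $C\tau$-linearly equivalent to the projection onto $\overline{N''}$.

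It follows from \eqref{eqn:tau} that $\operatorname{fib}(\Gamma g)\simeq V'\oplus\Sigma^{1-\alpha}V''$. The nullhomotopy of the bottom row becomes a $C\tau$-linear nullhomotopy of $\overline{d''}$. So the second map of \eqref{eqn:first} is $(\Gamma d',d''/\tau)$, where $d''/\tau$ is a quotient in the sense of Definition \ref{defn:div}.

It remains to compute the two components. By \eqref{eqn:d} and Lemma \ref{lem:t} we have $\Gamma d'=\partial'$. For $x\in X$, the element $\pr''(G-1)x=d''(x)$ is divisible by $\tau$, so it vanishes by Lemma \ref{lem:basic}(3). The linear map $\pr''(G-1)$ is therefore null on the free summand spanned by $X$, through which $c$ factors. So \eqref{eqn:d} gives
\[
d''=\pr''\big(G(\psi-1)c+(G\psi-1)t\big)
\]
in $\hA$. The maps $\psi-1$ and $t$ have quotients $\theta$ and $p$, and $J\smsh\psi$ corresponds to $\lambda\psi$. Hence $\partial''$ is a quotient of $d''$. By Proposition \ref{prop:unique} it is the only one.
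\end{proof}

Each term in Theorem \ref{thm:main} is the $(2,\eta)$-completion of the corresponding unlocalized object. Smashing with a cellular spectrum, completing, and using the projection formula gives the following.

\begin{cor}\label{cor:cell}
Let $E$ be any cellular spectrum over $\ZZ[1/2]$. Put
\begin{gather*}
E^0=\bigoplus_{x\in X}\Sigma^{-|x|\alpha}E/\rho^{j(x)},\\
E^1=\bigoplus_{b\in\calB'}\Sigma^{-|b|\alpha}E\oplus\bigoplus_{b\in\calB''}\Sigma^{1-(|b|+1)\alpha}E,
\end{gather*}
and let $\widehat\pi^{\,L}_\star$ denote the homotopy groups of the $(2,\eta)$-completion over a field $L$. There is a long exact sequence, natural in $E$,
\[
\cdots\to\widehat\pi^{\,k}_\star E\to\widehat\pi^{\,\RR}_\star E^0\xrightarrow{\ \partial\ }\widehat\pi^{\,\CC}_\star E^1\to\widehat\pi^{\,k}_{\star-1}E\to\cdots.\qed
\]
\end{cor}

Besides the sphere, this applies to $\MGL$, to the spectra $\BPGL\langle n\rangle$ of \cite{Orm}, and to algebraic and Hermitian $K$-theory.

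\begin{rmk}
The proof of Theorem \ref{thm:main} also works for $\ZZ[1/2]$ in place of $k$, with $X=\{1\}$, $j(1)=\infty$ and $G=1$. It exhibits $A(\ZZ[1/2])$ as the fiber of $\theta c_\infty\colon A(\RR)\to\Sigma^{1-\alpha}A(\CC)$. This should be compared with the pullback square of \cite[Theorem 1.2]{BO}.
\end{rmk}

We finish by showing that the input of Theorem \ref{thm:main} is Galois-theoretic. The maximal pro-$2$ Galois group $\operatorname{Gal}_2(k)$ of a field has a homomorphism to $\Pi$, well defined up to conjugation, which refines the cyclotomic character.

\begin{thm}\label{thm:galois}
Let $k$ and $k'$ be fields whose characteristics are different from $2$ but need not be equal. Suppose that $\operatorname{Gal}_2(k)\cong\operatorname{Gal}_2(k')$ over $\Pi$. Then $A(k)\simeq A(k')$ in $\hC$. Consequently $\widehat\pi^{\,k}_\star E\cong\widehat\pi^{\,k'}_\star E$, naturally in the cellular spectrum $E$ over $\ZZ[1/2]$.
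\end{thm}
\begin{proof}
Let $B$ be $k^+$ or $\widetilde k$, and put $\widehat I^n(B)=\lim_mI^n(B)/I^{m}(B)$. By Theorem \ref{thm:morel}, the $\eta$-power torsion of $K^{MW}_*(B)$ is killed by $\eta$. So the $\eta$-complete sphere over $B$ has $\pi_{-n\alpha}=K^M_n\times_{k^M_n}\widehat I^n$. The groups $\widehat I^n$ and $k^M_n$ are derived $2$-complete, and the first maps onto the second. Hence completing at $2$ only replaces $K^M_n$ by its derived completion. For $n\ge0$ this is continuous \'etale cohomology \cite{Voe}, and we get
\[
\pi_{-n\alpha}A(B)=H^n_{\mathrm{cont}}(B;\ZZ_2(n))\times_{k^M_n(B)}\widehat I^n(B).
\]
For $n<0$ we get $\widehat W(B)$. The transfer acts by corestriction on the first factor and by trace forms on the second.

We claim that the Galois group determines these groups, together with $\rho$, $\eta$, $\res$, $\tr$, $\gamma$ and the maps to $k^M_*$. The algebras $k\otimes U$, for $U\in\calU$, correspond to the finite $\operatorname{Gal}_2(k)$-sets pulled back from $\Pi$. The modules $\mu_{2^m}$ and the Kummer classes of $-1$ are also pulled back from $\Pi$. The quadratic closure of $k$ has no higher mod $2$ cohomology by Theorem \ref{thm:H}. So the \'etale cohomology of $k\otimes U$ with these coefficients is group cohomology of $\operatorname{Gal}_2(k)$. This accounts for the first factor.

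The Witt ring of a field $L$ is generated by the forms $\langle a\rangle$ with $a\in H^1_\et(L)$. The relations are $\langle1,-1\rangle=0$ and the isometries between binary forms, and these are detected by the determinant and the Hasse-Witt invariant \cite[II.4, III.5]{Lam}. Thus $W(L)$ and its fundamental ideal are determined, naturally, by $H^{\le2}_\et(L)$ and $\rho$. For $z\in L[i]^\times$, the binary form $\tr\langle z\rangle$ has determinant $-N(z)$. By the formulas of Serre and Kahn \cite{Serre,Kahn84}, its Hasse-Witt invariant is the Evens norm of the class of $z$; the correction term $(2)(-1)$ is zero. This accounts for the second factor and proves the claim.

The isomorphism of Galois groups therefore carries an adapted system for $k^+$ to one for $k'^+$ with the same degrees, the same exponents and the same matrix $G$. By Theorem \ref{thm:main}, $A(k)$ and $A(k')$ are fibers of the same map.
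\end{proof}

\end{document}
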